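\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{lma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\def\EE{\mathcal{E}}
\def\Alg{\mathrm{Alg}}
\def\Sg{\Sigma}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\om{\omega}
\def\dto{\rightrightarrows}
\def\lra{\longrightarrow}
\def\rlto{\rightleftarrows}

\title[Comparison of coloured operads]{Lifting of multilinear forms and comparison of coloured operads}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}We give a short proof of the Comparison Theorem of Berger and Moerdijk: in a monoidal model category, weakly equivalent admissible $\Sg$-cofibrant coloured operads have Quillen equivalent categories of algebras. The proof consists in lifting multilinear forms on a cofibrant algebra along a fibration. It uses no enveloping operads, no trees, no patching lemma and no model structure on modules. Left properness and well-pointedness are not required.\end{abstract}

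\maketitle

An algebraic structure up to homotopy is usually defined as an algebra over a resolution of an operad. To rectify it, one needs to know that a weak equivalence of operads $\varphi:P\to Q$ does not change the homotopy theory of algebras. For admissible, well-pointed, $\Sg$-cofibrant coloured operads in a left proper monoidal model category, this is the Comparison Theorem of Berger and Moerdijk \cite[Theorem 4.1]{BM2}, on which all the rectification results of their paper rest. Its content is that the unit $A\to\varphi^*\varphi_!A$ is a weak equivalence for each cofibrant $P$-algebra $A$.

The proofs known to us follow a common pattern. One builds $A$ by attaching cells. The effect of an attachment is governed by the enveloping operad $P_A$, of which $A$ is only the part of arity zero. The induction therefore has to carry along the whole of $P_A$, with its symmetric group actions, and one has to work out how $P_A$ itself changes when a cell is attached. This is done with trees by Berger-Moerdijk (cf. \cite[Section 5]{BM1} and the Appendix of \cite{BM3}), Pavlov-Scholbach \cite{PS} and Carmona \cite{C}, and with equivariant filtrations by White-Yau \cite{WY}. The work closest to ours is that of Fresse \cite[Theorems 12.5.A and 15.1.A]{F}, for one colour. He observes that $A$ and $\varphi_!A$ are both of the form $M\circ_PA$ for a right $P$-module $M$, and shows that this construction is homotopy invariant in $M$. The place of $P_A$ is then taken by his shifted functors, whose pushout-products he analyses in \cite[Chapters 18--20]{F}.

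The purpose of this paper is to show that this analysis can be omitted. We keep Fresse's reduction to right modules, and prove that $-\circ_PA$ takes (trivial) $\Sg$-cofibrations to (trivial) cofibrations (cf. Theorem \ref{cofibrant}). For one colour this statement is also his; our contribution is its proof, which rests on two observations. The first is that the new cell can be absorbed into the module \emph{before} the module is evaluated on $A$. The symmetric group is then divided out at once, and the statement serves as its own induction hypothesis, although it concerns only maps in the base category. The second is that a map out of $M\circ_PA$ is just a multilinear form on $A$. After a cell attachment such a form becomes a sequence of forms subject to one equation, and it can be lifted term by term. So the pushout of algebras never has to be computed or filtered. Moreover, the induction involves only lifting properties, so that there are no weak equivalences to be patched or passed through transfinite colimits.

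The remaining ingredients are borrowed. Shifted modules are taken from \cite{F}. Our recursion is what is left of the usual filtration by the number of new generators (cf. Schwede-Shipley \cite{SS}, Elmendorf-Mandell \cite{EM}). The last step is Brown's mapping cylinder argument \cite{Br}.

Section 1 describes forms on a cell attachment, and Section 2 shows how to lift them. In Section 3 we deduce the Comparison Theorem (Theorem \ref{comparison}), without assuming left properness or well-pointedness. That these two hypotheses can be dropped is known, cf. \cite{F} and \cite[Section 4.1]{C}. None of the operadic results just mentioned is used below.

\section{Right modules and forms}

Throughout, $\EE$ is a cofibrantly generated model category with a closed symmetric monoidal structure which satisfies the pushout-product axiom and has a cofibrant unit $I$. We write $0$ for the initial object and $T^Z$ for the internal hom. We fix a set $C$ of colours and a $C$-coloured operad $P$ in $\EE$. The model structure plays no role in this section.

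\subsection{Profiles and variables}A \emph{profile} is a finite set $S$ with a colouring $s\mapsto c_s\in C$. Bijections of profiles are required to preserve colours. We write $\Sg_S$ for the automorphism group of $S$, and $S+S'$ for a disjoint union. The components of $P$ are denoted $P(S;d)$, where $d\in C$ is the output colour. For $G\in\EE^C$ we put $G^{\otimes S}=\bigotimes_{s\in S}G(c_s)$. The free $P$-algebra on $G$ is then
$$F_P(G)(d)=\coprod_{[S]}P(S;d)\otimes_{\Sg_S}G^{\otimes S},$$
the sum being over isomorphism classes of profiles. Forgetful functors are left out of the notation.

Maps out of tensor products will be written with variables, a single letter often standing for a tuple. In each equation every variable occurs exactly once on either side, so that the equation abbreviates a commutative diagram in $\EE$. Case distinctions for a variable refer to the summands of a coproduct.

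\subsection{Right modules}A \emph{right $P$-module} $M$ consists of objects $M(S)$ of $\EE$, functorial in bijections of profiles, and of maps
$$M(s+S)\otimes P(S';c_s)\lra M(S'+S),\qquad(m,\om)\mapsto m\circ_s\om,$$
which satisfy the same unit, associativity and equivariance axioms as the $\circ_s$-products of an operad. Acting on all inputs at once gives $m(\om_1,\dots,\om_k)$. Colimits of modules, and tensor products of modules with objects of $\EE$, are formed for each profile separately. For each colour $d$, a map of operads $\varphi:P\to Q$ gives a map of right $P$-modules $\varphi_d:P(-;d)\to Q(-;d)$.

\subsection{Forms}An \emph{$M$-family} on $G\in\EE^C$, with values in $T\in\EE$, is a family of maps
$$g:M(S)\otimes G^{\otimes S}\lra T$$
which is invariant under bijections of profiles. Equivalently, it is a map to $T$ from $M\circ G=\coprod_{[S]}M(S)\otimes_{\Sg_S}G^{\otimes S}$. An \emph{$M$-form} on a $P$-algebra $A$ is an $M$-family on $A$ such that
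\begin{equation}\label{form}g(m\circ_s\om;a',a)=g(m;\om(a'),a).\end{equation}
Equivalently, it is a map to $T$ from the coequaliser
$$M\circ F_P(A)\dto M\circ A\lra M\circ_PA$$
of the two maps given by the actions of $P$ on $M$ and on $A$. We recall three formal properties of this construction.

\smallskip

(a) \emph{The object $M\circ_PA$ preserves colimits in $M$. It preserves reflexive coequalisers and colimits of non-empty chains in $A$.} The first assertion is clear. For the second, the functors $G\mapsto G^{\otimes S}$ preserve these two kinds of colimits, because $\otimes$ preserves colimits in each variable and the diagonals of the index categories are final. Hence so do $F_P$ and $M\circ-$. It follows that such colimits of algebras are formed in $\EE^C$, and that the coequaliser above preserves them.

\smallskip

(b) \emph{Restriction is a bijection from $M$-forms on $F_P(G)$ to $M$-families on $G$.} By (\ref{form}), the only possible extension of a family $g$ is
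$$\hat g(m;\om_1(z_1),\dots,\om_k(z_k))=g(m(\om_1,\dots,\om_k);z_1,\dots,z_k).$$
The module axioms say that $\hat g$ is well defined, is a form, and restricts to $g$.

\smallskip

(c) \emph{For a map of operads $\varphi:P\to Q$, with induced adjunction $(\varphi_!,\varphi^*)$, the component of colour $d$ of the unit $A\to\varphi^*\varphi_!A$ is $\varphi_d\circ_PA$.} Indeed, $A$ is the reflexive coequaliser of $F_PF_P(A)\dto F_P(A)$. Therefore $\varphi_!A$ is the reflexive coequaliser of $F_QF_P(A)\dto F_Q(A)$, and the unit is induced by $F_P\to F_Q$. In colour $d$, these are the coequalisers which define $P(-;d)\circ_PA$ and $Q(-;d)\circ_PA$.

\subsection{Cell attachments}\label{cells}Fix a colour $c$, and let $n$ also denote the profile with $n$ elements, all of colour $c$. If $M$ is a right module, then so is $S\mapsto M(n+S)$, with $P$ acting on the inputs in $S$ only. The group $\Sg_n$ acts on it by module automorphisms. Hence each object $Z$ of $\EE$ with a $\Sg_n$-action yields a right module $M[Z]$, given by
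$$M[Z](S)=M(n+S)\otimes_{\Sg_n}Z.$$

Let $A$ be a $P$-algebra, and let $u:X\to Y$ and $h:X\to A(c)$ be maps in $\EE$. We view $X$ and $Y$ as objects of $\EE^C$ concentrated in colour $c$, and write $A[u]$ for the pushout of algebras $A\sqcup_{F_P(X)}F_P(Y)$. An $M$-form $g$ on $A[u]$ restricts to maps
$$g_n:M(n+S)\otimes Y^{\otimes n}\otimes A^{\otimes S}\lra T,\qquad n\geq0.$$
For fixed $n$, these constitute an $M[Y^{\otimes n}]$-form on $A$. In particular, $g_0$ is the restriction of $g$ to $A$.

\begin{lma}\label{sequences}The assignment $g\mapsto(g_n)_{n\geq0}$ is a bijection, natural in $M$ and $T$, from $M$-forms on $A[u]$ to sequences of $M[Y^{\otimes n}]$-forms on $A$ which satisfy
\begin{equation}\label{cell}g_{n+1}(m;y,u(x);a)=g_n(m;y;h(x),a)\qquad(n\geq0).\end{equation}\end{lma}

On the right of (\ref{cell}), the input of $m$ which receives $x$ is counted as part of the profile $S$. By invariance, the position of $u(x)$ on the left is immaterial.

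\begin{proof}The algebra $A[u]$ has generators $G=A\sqcup Y$ and relations $R=F_P(A)\sqcup X$, with the following two maps $d_0,d_1:R\to F_P(G)$. On $F_P(A)$, the map $d_0$ is induced by $A\to G$, while $d_1$ is evaluation in $A$. On $X$, they are $u$ and $h$ respectively. Thus $A[u]$ is the reflexive coequaliser of $F_P(R\sqcup G)\dto F_P(G)$. By (a) and (b), a form on $A[u]$ is the same as a family $g$ on $G$ such that
\begin{equation}\label{relations}\hat g(m;d_0r_1,\dots,d_0r_k,z)=\hat g(m;d_1r_1,\dots,d_1r_k,z)\end{equation}
for all $k$, where the $r_i$ are variables in $R$ and $z$ is a tuple of variables in $G$.

It suffices to impose (\ref{relations}) for $k=1$. Indeed, this case then also holds for $z$ in $F_P(G)$, since (\ref{form}) moves the operations occurring in $z$ into $m$. So we can replace $d_0r_i$ by $d_1r_i$ for one $i$ at a time.

Now expand the tensor powers of $G=A\sqcup Y$. A family $g$ on $G$ becomes a sequence of $M[Y^{\otimes n}]$-families $g_n$ on $A$. For $k=1$ and $r_1$ in $F_P(A)$, equation (\ref{relations}) says that each $g_n$ is a form. For $k=1$ and $r_1$ in $X$, it is equation (\ref{cell}).\end{proof}

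\section{Lifting forms on cofibrant algebras}

Apart from the axioms and their immediate consequences, we use two facts about cofibrantly generated model categories. For a finite group $\Gamma$, the category $\EE^\Gamma$ of objects with a $\Gamma$-action has a model structure whose fibrations and weak equivalences are those of $\EE$ \cite[Theorem 11.6.1]{Hir}. Furthermore, the domains of the generating cofibrations of $\EE$ are small relative to all cofibrations \cite[Proposition 2.1.16]{Hov}.

\subsection{$\Sg$-cofibrations}A map of right modules $f:M\to N$ is a \emph{(trivial) $\Sg$-cofibration} if each $f(S)$ is a (trivial) cofibration in $\EE^{\Sg_S}$. It is a \emph{weak equivalence} if each $f(S)$ is one. A module $M$ is \emph{$\Sg$-cofibrant} if $0\to M$ is a $\Sg$-cofibration. The operad $P$ is $\Sg$-cofibrant precisely when all the modules $P(-;d)$ are. As in \cite{BM2}, we call $P$ \emph{admissible} if the colourwise fibrations and weak equivalences define a model structure on the category $\Alg_\EE(P)$ of $P$-algebras.

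\begin{lma}\label{corner}Let $f:M\to N$ be a $\Sg$-cofibration, and let $k:K\to L$ be a $\Sg_n$-equivariant map which is a cofibration in $\EE$. Then
$$f[k]:M[L]\sqcup_{M[K]}N[K]\lra N[L]$$
is a $\Sg$-cofibration. It is trivial if $f$ or $k$ is trivial.\end{lma}

\begin{proof}Let $p:T\to T'$ be a fibration in $\EE^{\Sg_S}$. By adjunction, lifting $f[k](S)$ against $p$ amounts to lifting $f(n+S)$ against
$$q:T^L\lra T^K\times_{T'^K}T'^L$$
in $\EE^{\Sg_n\times\Sg_S}$. By the pushout-product axiom, $q$ is a fibration, trivial if $p$ or $k$ is. Restriction from $\Sg_{n+S}$ to the subgroup $\Sg_n\times\Sg_S$ preserves cofibrations and trivial cofibrations, since its right adjoint is a finite power on underlying objects. So the lift exists as soon as one of $f$, $k$, $p$ is trivial.\end{proof}

\subsection{Lifting problems}Let $f:M\to N$ be a $\Sg$-cofibration and $p:T\to T'$ a fibration in $\EE$, at least one of them trivial. A \emph{lifting problem} on a $P$-algebra $A$ consists of such a pair $(f,p)$, an $M$-form $\al$ on $A$ with values in $T$, and an $N$-form $\be$ on $A$ with values in $T'$, such that $p\al=\be f$. A \emph{solution} is an $N$-form $\ga$ on $A$ with values in $T$ such that
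$$\ga f=\al\quad\text{and}\quad p\ga=\be.$$
We call $A$ \emph{good} if every lifting problem on $A$ has a solution. In other words, $A$ is good if $-\circ_PA$ takes $\Sg$-cofibrations to cofibrations and trivial $\Sg$-cofibrations to trivial cofibrations. A retract of a good algebra is good.

\begin{lma}\label{extension}Let $A$ be good, let $u:X\to Y$ be a cofibration, and let $h:X\to A(c)$ be any map. Given a lifting problem on $A[u]$, every solution of its restriction to $A$ extends to a solution on $A[u]$.\end{lma}

\begin{proof}Write the problem as $(f,p,\al,\be)$ and the given solution as $\ga_0$. By Lemma \ref{sequences}, we have to find $N[Y^{\otimes n}]$-forms $\ga_n$ on $A$, for $n\geq1$, which satisfy $\ga_nf=\al_n$, $p\ga_n=\be_n$ and (\ref{cell}). Suppose that $\ga_0,\dots,\ga_{n-1}$ have been found.

For $J\subseteq\{1,\dots,n\}$, let $Z_J$ be the $n$-fold tensor product with $X$ in the positions in $J$ and $Y$ elsewhere. These objects form a cube, with edges induced by $u$. Let $K$ be the colimit of the $Z_J$ for $J\neq\emptyset$. The $\Sg_n$-equivariant map $k:K\to Y^{\otimes n}$ is the $n$-fold pushout-product of $u$, hence a cofibration in $\EE$.

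For $J\neq\emptyset$, define $\delta_J:N(n+S)\otimes Z_J\otimes A^{\otimes S}\to T$ by
$$\delta_J(m;x,y;a)=\ga_{n-|J|}(m;y;h(x),a).$$
Here $x=(x_i)_{i\in J}$, and on the right the inputs in $J$ are counted as part of the profile. Equation (\ref{cell}) for $\ga_0,\dots,\ga_{n-1}$ says that the $\delta_J$ are compatible with the edges of the cube. They are permuted by $\Sg_n$, and they satisfy (\ref{form}) in the variables $a$, because the $\ga_{n-|J|}$ are invariant and satisfy (\ref{form}). So they assemble into an $N[K]$-form $\delta$ on $A$.

Applying (\ref{cell}) to $\al$ once for each element of $J$, we get
$$\al_n(m;u(x),y;a)=\al_{n-|J|}(m;y;h(x),a),$$
and likewise for $\be$. Hence $\delta f$ is the restriction of $\al_n$ along $k$, and $p\delta$ is the restriction of $\be_n$ along $k$. By (a), $\al_n$ and $\delta$ together define a form for the domain of $f[k]$. By Lemma \ref{corner},
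$$\big(f[k],\ p,\ (\al_n,\delta),\ \be_n\big)$$
is then a lifting problem \emph{on $A$}. Since $A$ is good, it has a solution $\ga_n$. This satisfies $\ga_nf=\al_n$ and $p\ga_n=\be_n$, and it restricts to $\delta$ along $k$. For $J=\{n\}$, the last property is equation (\ref{cell}) between $\ga_n$ and $\ga_{n-1}$.\end{proof}

We call a $P$-algebra \emph{cellular} if it is the last term of a well-ordered chain $(A_\xi)_{\xi\leq\lambda}$, continuous at limit ordinals, in which $A_0=F_P(0)$ is initial and each $A_{\xi+1}$ is of the form $A_\xi[u]$ for a cofibration $u$ of $\EE$. The colour and the attaching map may vary with $\xi$.

\begin{prp}\label{cellular}Every cellular $P$-algebra $A$ is good. If $P$ is $\Sg$-cofibrant and $u$ is a cofibration, then moreover $A(d)\to A[u](d)$ is a cofibration for each colour $d$.\end{prp}

\begin{proof}We use induction on $\lambda$. By (b), an $M$-form on $F_P(0)$ is just a map $M(\emptyset)\to T$, so the initial algebra is good. Suppose that $A_\xi$ is good for all $\xi<\lambda$, and consider a lifting problem on $A_\lambda$. Solve its restriction to $A_0$, and extend the solution along the chain, by Lemma \ref{extension} at successor ordinals and by (a) at limit ordinals. The result is a solution on $A_\lambda$.

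For the second assertion, apply Lemma \ref{extension} with $f:0\to P(-;d)$. By (c), it says that $A(d)\to A[u](d)$ has the left lifting property with respect to trivial fibrations.\end{proof}

\begin{thm}\label{cofibrant}Let $P$ be admissible and $\Sg$-cofibrant, and let $A$ be a cofibrant $P$-algebra. Then $-\circ_PA$ takes (trivial) $\Sg$-cofibrations of right $P$-modules to (trivial) cofibrations in $\EE$.\end{thm}

\begin{proof}By Proposition \ref{cellular}, it is enough to show that $A$ is a retract of a cellular algebra. This is the small object argument; we spell it out because smallness in $\EE$ is available only relative to cofibrations. Choose a limit ordinal $\lambda$ such that every map from the domain of a generating cofibration to the colimit of a continuous $\lambda$-chain of cofibrations factors through a term of the chain.

Construct a continuous chain $(B_\xi)_{\xi\leq\lambda}$ of algebras over $A$, starting with the initial algebra. To obtain $B_{\xi+1}$ from $B_\xi$, attach, one after another, a cell for each colour $c$ and each commutative square from a generating cofibration to $B_\xi(c)\to A(c)$. All these algebras are cellular, and by Proposition \ref{cellular} all the maps $B_\xi(c)\to B_{\xi+1}(c)$ are cofibrations. Hence each square from a generating cofibration to $B_\lambda(c)\to A(c)$ factors through some stage, and has a lift at the next one. Thus $B_\lambda\to A$ is a trivial fibration, and it has a section because $A$ is cofibrant.\end{proof}

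\section{The comparison theorem}

Recall that a map $\varphi:P\to Q$ of $C$-coloured operads is a weak equivalence if all its components are, i.e. if each $\varphi_d$ is a weak equivalence of modules.

\begin{thm}\label{comparison}Let $P$ and $Q$ be admissible $\Sg$-cofibrant $C$-coloured operads in a cofibrantly generated monoidal model category $\EE$ with cofibrant unit. For every weak equivalence $\varphi:P\to Q$, the adjoint functors
$$\varphi_!:\Alg_\EE(P)\rlto\Alg_\EE(Q):\varphi^*$$
form a Quillen equivalence.\end{thm}

\begin{proof}The functor $\varphi^*$ does not change underlying objects. It is therefore right Quillen, and a map $\varphi_!A\to B$ is a weak equivalence if and only if $\varphi^*\varphi_!A\to\varphi^*B$ is one. By two-out-of-three, it suffices to show that the unit $A\to\varphi^*\varphi_!A$ is a weak equivalence for cofibrant $A$. In view of (c), this will follow if $f\circ_PA$ is a weak equivalence for each weak equivalence $f:M\to N$ between $\Sg$-cofibrant right $P$-modules.

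Factor the codiagonal of $I$ as a cofibration $(e_0,e_1):I\sqcup I\to H$ followed by a weak equivalence $\epsilon:H\to I$. Since $I$ is cofibrant, $e_1$ is a trivial cofibration. By Lemma \ref{corner} with $n=0$, the map $M\sqcup M\to M\otimes H$ is a $\Sg$-cofibration, and $M\otimes e_1$ is a trivial one. Let $D=(M\otimes H)\sqcup_MN$ be the pushout of $M\otimes e_1$ along $f$. It comes with maps
$$i:M\to D,\qquad j:N\to D,\qquad r:D\to N,$$
where $i$ is induced by $e_0$, $j$ is the canonical map, and $r$ is induced by $\epsilon$ and $f$. They satisfy $ri=f$ and $rj=id_N$.

The map $j$ is a trivial $\Sg$-cofibration, being a pushout of $M\otimes e_1$. The map $i$ is a $\Sg$-cofibration, being the composite of $M\to M\sqcup N$ and of a pushout of $M\sqcup M\to M\otimes H$. It is trivial as well, because $j$, hence $r$, and $f$ are weak equivalences. By Theorem \ref{cofibrant}, $i\circ_PA$ and $j\circ_PA$ are weak equivalences. From $rj=id_N$ it follows that $r\circ_PA$ is a weak equivalence, and from $ri=f$ that $f\circ_PA$ is one.\end{proof}

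\begin{rmk}The rectification statements of \cite{BM2} are obtained by taking for $\varphi$ a Boardman-Vogt resolution. More generally, let $\varphi:P\to Q$ be as in Theorem \ref{comparison}, and let $A$ be any $P$-algebra, with cofibrant replacement $A'$. The weak equivalences
$$A\longleftarrow A'\lra\varphi^*\varphi_!A'$$
then connect $A$ to the $Q$-algebra $\varphi_!A'$.\end{rmk}

\begin{thebibliography}{99}

\bibitem{BM1}C. Berger and I. Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. \textbf{78} (2003), 805--831.

\bibitem{BM2}C. Berger and I. Moerdijk, \emph{Resolution of coloured operads and rectification of homotopy algebras}, Contemp. Math. \textbf{431} (2007), 31--58; arXiv:math/0512576.

\bibitem{BM3}C. Berger and I. Moerdijk, \emph{On the derived category of an algebra over an operad}, Georgian Math. J. \textbf{16} (2009), 13--28; arXiv:0801.2664.

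\bibitem{Br}K. S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem{C}V. Carmona, \emph{Enveloping operads and applications}, arXiv:2407.18190.

\bibitem{EM}A. D. Elmendorf and M. A. Mandell, \emph{Rings, modules, and algebras in infinite loop space theory}, Adv. Math. \textbf{205} (2006), 163--228.

\bibitem{F}B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. \textbf{1967}, Springer, 2009. (The earlier version arXiv:0704.3090 is numbered differently.)

\bibitem{Hir}P. S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. \textbf{99}, Amer. Math. Soc., 2003.

\bibitem{Hov}M. Hovey, \emph{Model categories}, Math. Surveys Monogr. \textbf{63}, Amer. Math. Soc., 1999.

\bibitem{PS}D. Pavlov and J. Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. \textbf{11} (2018), 559--601; arXiv:1410.5675.

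\bibitem{SS}S. Schwede and B. E. Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. \textbf{80} (2000), 491--511.

\bibitem{WY}D. White and D. Yau, \emph{Homotopical adjoint lifting theorem}, Appl. Categ. Structures \textbf{27} (2019), 385--426; arXiv:1606.01803.

\end{thebibliography}

\end{document}
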